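\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\God}{\Gamma^{\otimes d}}
\newcommand{\hind}{h_{\mathrm{ind}}}
\newcommand{\ihind}{\widehat{h_{\mathrm{ind}}}}
\newcommand{\tcap}{\mathsf{cap}}
\newcommand{\icap}{\widehat{\mathsf{cap}}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\tv}[1]{\left\|#1\right\|_{TV}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title{\textbf{On the Limiting Capacity of Multidimensional Semiconstrained Systems: A Short Proof}}
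\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elishco, Meyerovitch, and Schwartz that the capacity of the $d$-axial product of a convex semiconstrained system tends to the independence entropy as $d\to\infty$. The main step arranges part of a random admissible array in a matrix and applies the chain rule for entropy twice, once to the rows and once within each column. The proof does not use convexity, so the theorem holds for every one-dimensional semiconstrained system. It also provides a bound in each finite dimension, which for $(0,k,p)$-RLL with $p>0$ gives an error of $O(d^{-1/2})$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{constrained} code protects data by avoiding the patterns that a channel tends to corrupt. When it suffices to make these patterns rare, a higher rate is possible. Semiconstrained systems (SCSs), introduced in \cite{EMS16}, model this situation: one specifies a set $\Gamma$ of distributions on $k$-tuples, and accepts a word if its $k$-tuple statistics lie in $\Gamma$. Imposing this requirement along each axis of a $d$-dimensional array gives the axial product $\God$.

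Exact capacities are rarely available for $d\geq 2$, but their limit as $d\to\infty$ has a one-dimensional description. For systems defined by forbidden patterns, Louidor, Marcus, and Pavlov \cite{LMP13} introduced the independence entropy and showed that it bounds this limit from below. Meyerovitch and Pavlov \cite{MP14} proved equality by applying de Finetti's theorem to an infinite-dimensional axial product. Elishco, Meyerovitch, and Schwartz \cite{EMS18} extended the independence entropy to SCSs, where it is the best rate attainable with independently drawn symbols. Their main theorem states that for every convex $\Gamma$,
\begin{equation}\label{eq:ems}
\limsup_{d\to\infty}\tcap(\God)=\hind(\Gamma).
\end{equation}

The hard part of \eqref{eq:ems} is the upper bound. Its proof in \cite[Section V]{EMS18}, the only earlier one known to us, conditions a random admissible array on a sparse set of positions, and then passes to the product of the conditional marginals. The sparse set is extracted from a nested sequence of random sets, coupled with a random direction at each position, by means of an $L^2$ martingale estimate. The resulting measure nearly obeys the constraint only on average over the directions. An auxiliary weak axial product is therefore needed, and its independence entropy has to be reduced to dimension one.

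We keep from \cite{EMS18} the plan of conditioning, taking products of marginals, and concatenating lines. What changes is the conditioning. The entropy per symbol of a $j$-dimensional face of the array is non-increasing in $j$, so for some $j$ it drops by only $O(1/d)$ between dimensions $j$ and $j+1$. We reveal the $(j+1)$-dimensional face one line at a time, using the lines parallel to the new direction. By the chain rule, the drop bounds the dependence within a line, given the earlier lines. This removes the random sets, the martingale estimate, the weak axial product, and the multidimensional independence entropy.

The individual tools are familiar. The combination of the chain rule, the pigeonhole principle, and Pinsker's inequality is used to produce approximate conditional independence in \cite{RT12,BH13,GK21}. Looking for a small drop in a sequence of normalized entropies is the idea of Tao's entropy decrement argument \cite{Tao16}. Expanding the entropy of a random field in lexicographic order is classical, and appears in \cite{MP14} as well. Our contribution is to run the decrement over the dimension of a face. This gives a self-contained proof of \eqref{eq:ems} for every $\Gamma$, convex or not, together with a bound for each $d$.

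Section \ref{sec:pre} fixes notation. Section \ref{sec:ind} recalls the independence entropy and turns an almost independent word into a product measure. The lower bound, which follows the construction of \cite{LMP13,EMS18}, is proved in Section \ref{sec:lower}. Section \ref{sec:upper} contains the new conditioning and the main theorem, and Section \ref{sec:disc} works out an example.

\section{Preliminaries}
\label{sec:pre}

We use the definitions of \cite{EMS18}. Fix a finite alphabet $\Sigma$. Write $[n]\eqdef\{0,\dots,n-1\}$ and $F_n^d\eqdef[n]^d$, and let $\be_i$, $i\in[d]$, be the unit vectors. Positions in $F_n^d$ are added modulo $n$, and $w_A$ is the restriction of an array $w$ to the positions in $A$. Logarithms are to base $2$, and $\log 0=\sup\emptyset=-\infty$.

For a finite set $A$, let $\cP(A)$ be the set of probability measures on $A$, with the distance $\tv{\mu-\nu}\eqdef\frac12\sum_{a}|\mu(a)-\nu(a)|$. Taking marginals does not increase this distance. For $\Gamma\subseteq\cP(A)$ we put
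\[
\B_\epsilon(\Gamma)\eqdef\Big\{\mu\in\cP(A) ~:~ \inf_{\gamma\in\Gamma}\tv{\mu-\gamma}\leq\epsilon\Big\}.
\]

\begin{definition}
Let $S\subseteq\Z^d$ be finite. The \emph{empirical distribution} $\fr_w^S\in\cP(\Sigma^S)$ of $w\in\Sigma^{F_n^d}$ is the law of $(w_{\bv+\bu})_{\bu\in S}$ when $\bv$ is uniform on $F_n^d$. A \emph{SCS} is a set $\Gamma\subseteq\cP(\Sigma^S)$, and its admissible arrays are $\cB_n(\Gamma)\eqdef\{w\in\Sigma^{F_n^d}:\fr^S_w\in\Gamma\}$. Its \emph{internal capacity} and \emph{capacity} are
\[
\icap(\Gamma)\eqdef\limsup_{n\to\infty}\frac{1}{n^d}\log|\cB_n(\Gamma)|,
\qquad
\tcap(\Gamma)\eqdef\lim_{\epsilon\to0^+}\icap(\B_\epsilon(\Gamma)).
\]
\end{definition}

From now on $S\eqdef\bigcup_{i\in[d]}[k]\be_i$, a union of $d$ \emph{arms} that share only the origin. For $x\in\Sigma^S$, let $x^i\in\Sigma^k$ be the word on the $i$th arm. For a measure $\lambda$ on $\Sigma^S$, let $\pi_i(\lambda)$ be its marginal on that arm.

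\begin{definition}
The \emph{$d$-axial product} of a one-dimensional SCS $\Gamma\subseteq\cP(\Sigma^k)$ is
\[
\God\eqdef\left\{\lambda\in\cP(\Sigma^S) ~:~ \pi_i(\lambda)\in\Gamma\text{ for all }i\in[d]\right\}.
\]
\end{definition}

We write $P_U$ for the law of a random variable $U$, and $H$ for entropy. Besides the chain rule, subadditivity, and the fact that conditioning does not increase entropy, we need Pinsker's inequality $\tv{P-Q}^2\leq\frac{\ln2}{2}D(P\|Q)$, where $D$ is the relative entropy \cite[Lemma 11.6.1]{CT06}. Dropping the constant and taking $Q$ to be the product of the marginals of $P$ gives
\begin{equation}\label{eq:pinsker}
\tv{P_{U_1,\dots,U_k}-P_{U_1}\times\dots\times P_{U_k}}^2\leq\sum_{t=1}^kH(U_t)-H(U_1,\dots,U_k).
\end{equation}

\section{Independence Entropy}
\label{sec:ind}

In this section we recall the independence entropy, and show how to obtain product measures from a word whose symbols are almost conditionally independent.

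\begin{definition}
Let $\mu=p_0\times\dots\times p_{m-1}$, with $p_t\in\cP(\Sigma)$, be a product measure of length $m\geq k$. Its \emph{rate} is $H(\mu)/m$, and its \emph{average marginal} is
\[
\opi(\mu)\eqdef\frac1m\sum_{s\in[m]}p_s\times\dots\times p_{s+k-1}\in\cP(\Sigma^k),
\]
with indices modulo $m$. For $\Gamma\subseteq\cP(\Sigma^k)$, the \emph{internal independence entropy} and the \emph{independence entropy} are
\[
\ihind(\Gamma)\eqdef\limsup_{m\to\infty}\ \sup_{\mu\in(\cP(\Sigma))^m,\ \opi(\mu)\in\Gamma}\frac{H(\mu)}{m},
\qquad
\hind(\Gamma)\eqdef\lim_{\delta\to0^+}\ihind(\B_\delta(\Gamma)).
\]
\end{definition}

Replacing $\mu$ by $\mu\times\dots\times\mu$ changes neither its rate nor its average marginal. Hence $\ihind(\Gamma)$ is simply the supremum of the rates of all product measures, of any length $m\geq k$, whose average marginal lies in $\Gamma$.

\begin{lemma}\label{lem:product}
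Let $n\geq k$, and let $Y=(Y_0,\dots,Y_{n-1})\in\Sigma^n$ and $Z$ be random variables on a finite sample space $\Omega$ with the uniform measure. Suppose that $Y_{s+[k]}$ has the same law $\nu$ for all $0\leq s\leq n-k$, and that
\[
\sum_{t\in[n]}H(Y_t\mid Z)-H(Y\mid Z)\leq n\kappa.
\]
Then there is a product measure $\mu$ of rate at least $\frac1nH(Y\mid Z)$ with $\tv{\opi(\mu)-\nu}\leq\sqrt{k\kappa}+k/n$.
\end{lemma}

\begin{IEEEproof}
For each $\omega\in\Omega$ form the block $P_{Y_0|Z=Z(\omega)}\times\dots\times P_{Y_{n-1}|Z=Z(\omega)}$, and let $\mu$ be the concatenation of these $|\Omega|$ blocks. Its rate is $\frac1n\sum_tH(Y_t\mid Z)\geq\frac1nH(Y\mid Z)$. Grouping the windows of $\mu$ by their starting position $s$ within a block, we write $\opi(\mu)=\frac1n\sum_{s\in[n]}\nu_s$ with $\nu_s\in\cP(\Sigma^k)$.

If $s\leq n-k$, the window $W=s+[k]$ stays inside its block. Thus $\nu_s=\E\big[\prod_{t\in W}P_{Y_t|Z}\big]$, whereas $\nu=\E[P_{Y_W|Z}]$. Jensen's inequality and \eqref{eq:pinsker}, applied for each value of $Z$, give
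\[
\tv{\nu_s-\nu}^2\leq\sum_{t\in W}H(Y_t\mid Z)-H(Y_W\mid Z)
\leq\sum_{t\in W}\Big(H(Y_t\mid Z)-H(Y_t\mid Y_0,\dots,Y_{t-1},Z)\Big).
\]
The second inequality is the chain rule with extra conditioning. The terms in the last sum are non-negative, and over all $t\in[n]$ they add up to at most $n\kappa$. Each $t$ lies in at most $k$ windows, so $\sum_{s\leq n-k}\tv{\nu_s-\nu}^2\leq kn\kappa$. By Cauchy--Schwarz, $\frac1n\sum_{s\leq n-k}\tv{\nu_s-\nu}\leq\sqrt{k\kappa}$. The other $k-1$ values of $s$ contribute at most $1/n$ each.
\end{IEEEproof}

\section{Lower Bound on the Capacity}
\label{sec:lower}

In this section we show that $\hind(\Gamma)\leq\tcap(\God)$. As in \cite{LMP13,EMS18}, we spread a one-dimensional product measure along diagonals. A variance bound takes the place of the large-deviations estimate of \cite{EMS18}. We first check that a measure whose arm marginals coincide and are close to $\Gamma$ is itself close to $\God$. For closed $\Gamma$ this would follow from compactness; the next lemma covers every $\Gamma$.

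\begin{lemma}\label{lem:arms}
Let $\Gamma\subseteq\cP(\Sigma^k)$ and $\nu\in\B_\delta(\Gamma)$. If $\lambda\in\cP(\Sigma^S)$ has $\pi_i(\lambda)=\nu$ for all $i\in[d]$, then $\lambda\in\B_{d\delta}(\God)$.
\end{lemma}

\begin{IEEEproof}
Take $\gamma\in\Gamma$, and choose $\theta:\Sigma^k\to[0,1]$ with $\theta\nu=\min\{\nu,\gamma\}$. The measure $\alpha(x)\eqdef\lambda(x)\min_i\theta(x^i)$ satisfies $\pi_i(\alpha)\leq\gamma$ for all $i$, and
\[
1-\alpha(\Sigma^S)\leq d\sum_{a\in\Sigma^k}\nu(a)(1-\theta(a))=d\tv{\nu-\gamma}.
\]
The non-negative measures $\beta_i\eqdef\gamma-\pi_i(\alpha)$ have a common first-symbol marginal $b$, because all arms start at the origin. Hence $\beta(x)\eqdef b(x_{\bz})^{1-d}\prod_i\beta_i(x^i)$, read as $0$ when $b(x_{\bz})=0$, has $\pi_i(\beta)=\beta_i$. All arm marginals of $\alpha+\beta$ thus equal $\gamma$, so $\alpha+\beta\in\God$. Both $\lambda$ and $\alpha+\beta$ dominate $\alpha$, so their distance is at most $d\tv{\nu-\gamma}$. Now take the infimum over $\gamma$.
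\end{IEEEproof}

\begin{theorem}\label{th:lower}
For all $k,d\in\N$ and $\Gamma\subseteq\cP(\Sigma^k)$, we have $\hind(\Gamma)\leq\tcap(\God)$.
\end{theorem}

\begin{IEEEproof}
Fix $\delta>0$ and $\mu=p_0\times\dots\times p_{m-1}$ with $\opi(\mu)\in\B_\delta(\Gamma)$. For $n$ a multiple of $m$, let $X\in\Sigma^{F_n^d}$ have independent entries, where $X_\bv$ has law $p_{(v_0+\dots+v_{d-1})\bmod m}$. Then $H(X)=n^dH(\mu)/m$, and every arm marginal of $\E[\fr_X^S]$ equals $\opi(\mu)$. By Lemma \ref{lem:arms}, $\E[\fr^S_X]\in\B_{d\delta}(\God)$.

For each $x\in\Sigma^S$, the frequency $\fr^S_X(x)$ is an average of $n^d$ indicators, each independent of all but at most $|S|^2$ of them. Its variance is therefore at most $|S|^2/n^d$. Put $\cB\eqdef\cB_n(\B_{(d+1)\delta}(\God))$. By Chebyshev's inequality, $\Pr(X\notin\cB)\to0$ as $n\to\infty$. Conditioning on whether $X\in\cB$, we get for large $n$
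\[
H(X)\leq1+\log|\cB|+\Pr(X\notin\cB)\,n^d\log|\Sigma|.
\]
Hence $H(\mu)/m\leq\icap(\B_{(d+1)\delta}(\God))$. Take the supremum over $\mu$ and let $\delta\to0^+$.
\end{IEEEproof}

\section{Upper Bound on the Limiting Capacity}
\label{sec:upper}

In this section we prove the matching upper bound. The following lemma is the heart of the argument: in high dimension, a shift-invariant random array has a direction in which a line can be made almost independent by conditioning, at no cost in entropy per symbol.

\begin{lemma}\label{lem:line}
Let $X$ be uniform on a non-empty set $T\subseteq\Sigma^{F_n^d}$ that is closed under cyclic shifts. There exist $j\in[d]$ and random variables $Y,Z$, on a finite sample space with the uniform measure, such that $Y$ has the law of $X_{[n]\be_j}$ and
\[
\frac1nH(Y\mid Z)\geq\frac{\log|T|}{n^d},
\qquad
\sum_{t\in[n]}H(Y_t\mid Z)-H(Y\mid Z)\leq\frac{n\log|\Sigma|}{d}.
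\]
\end{lemma}

\begin{IEEEproof}
For $0\leq j\leq d$, consider the face $Q_j\eqdef[n]^j\times\{0\}^{d-j}$, and put $h_j\eqdef H(X_{Q_j})/n^j$. Since $Q_{j+1}$ is a union of $n$ translates of $Q_j$, subadditivity and shift invariance give
\[
\log|\Sigma|\geq h_0\geq h_1\geq\dots\geq h_d=\frac{\log|T|}{n^d}\geq0.
\]
Choose $j\in[d]$ with $h_j-h_{j+1}\leq\frac1d\log|\Sigma|$.

List $Q_j$ as $\bv_0,\dots,\bv_{N-1}$, where $N=n^j$, and arrange $X_{Q_{j+1}}$ in the $N\times n$ matrix $M_{r,t}\eqdef X_{\bv_r+t\be_j}$. The whole matrix has entropy $Nnh_{j+1}$. By shift invariance, each column has entropy $Nh_j$, and each row $M_r$ has the law of $X_{[n]\be_j}$. Let $R$ be uniform on $[N]$ and independent of $X$, so that the sample space is $T\times[N]$, and set
\[
Y\eqdef M_R,\qquad Z\eqdef(R,M_0,\dots,M_{R-1}).
\]
The chain rule, applied first to the rows and then within column $t$, yields
\begin{align*}
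H(Y\mid Z)&=\frac1N\sum_{r\in[N]}H(M_r\mid M_0,\dots,M_{r-1})=nh_{j+1},\\
H(Y_t\mid Z)&\leq\frac1N\sum_{r\in[N]}H(M_{r,t}\mid M_{0,t},\dots,M_{r-1,t})=h_j.
\end{align*}
Both claims follow.
\end{IEEEproof}

We can now prove the main theorem, which contains \eqref{eq:ems}.

\begin{theorem}\label{th:main}
Let $k\in\N$, and let $\Gamma\subseteq\cP(\Sigma^k)$ be any one-dimensional SCS. For every $d\in\N$ and every $\delta>\sqrt{k\log|\Sigma|/d}$,
\begin{equation}\label{eq:main}
\hind(\Gamma)\leq\tcap(\God)\leq\ihind(\B_\delta(\Gamma)).
\end{equation}
Consequently,
\[
\lim_{d\to\infty}\tcap(\God)=\hind(\Gamma).
\]
\end{theorem}

\begin{IEEEproof}
The first inequality is Theorem \ref{th:lower}. For the second, write $\delta=\sqrt{k\log|\Sigma|/d}+2\epsilon$, and consider any $n\geq\max\{k,k/\epsilon\}$ for which $\cB\eqdef\cB_n(\B_\epsilon(\God))$ is non-empty. The empirical distribution $\fr^S_w$ takes at most $(n^d+1)^{|\Sigma^S|}$ values. Hence there is $\lambda\in\B_\epsilon(\God)$ for which $T\eqdef\{w\in\Sigma^{F_n^d}:\fr^S_w=\lambda\}$ satisfies
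\[
\log|T|\geq\log|\cB|-|\Sigma^S|\log(n^d+1).
\]
The set $T$ is closed under cyclic shifts. So if $X$ is uniform on $T$, then $X_{\bv+S}$ has law $\E[\fr^S_X]=\lambda$ for every $\bv$.

Take $j,Y,Z$ from Lemma \ref{lem:line}. Every window $Y_{s+[k]}$ has law $\pi_j(\lambda)\in\B_\epsilon(\Gamma)$. Lemma \ref{lem:product}, with $\kappa=\frac1d\log|\Sigma|$, gives a product measure $\mu$ of rate at least $n^{-d}\log|T|$ with $\opi(\mu)\in\B_\delta(\Gamma)$. Therefore
\[
\frac{\log|\cB|}{n^d}\leq\ihind(\B_\delta(\Gamma))+\frac{|\Sigma^S|\log(n^d+1)}{n^d}.
\]
This also holds when $\cB$ is empty. Letting $n\to\infty$ gives $\tcap(\God)\leq\icap(\B_\epsilon(\God))\leq\ihind(\B_\delta(\Gamma))$.

Finally, any fixed $\delta>0$ is allowed in \eqref{eq:main} once $d$ is large. Let $d\to\infty$, and then $\delta\to0^+$.
\end{IEEEproof}

\section{Discussion}
\label{sec:disc}

In \cite{EMS18}, convexity keeps averages over arrays and over directions inside $\Gamma$. Here all the arrays in $T$ have the same empirical distribution and only one direction is used, which is why convexity is not needed.

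The bound \eqref{eq:main} gives a rate of convergence whenever the dependence of $\ihind(\B_\delta(\Gamma))$ on $\delta$ can be controlled. We illustrate this with the case study of \cite{EMS16,EMS18}.

\begin{example}
Let $\Sigma=\{0,1\}$ and $p>0$. The $(0,k,p)$-RLL system is $\Gamma_{k,p}\eqdef\{\nu\in\cP(\Sigma^{k+1}):\nu(1^{k+1})\leq p\}$. Suppose a product measure $\mu$ of length $m$ has $\opi(\mu)\in\B_\delta(\Gamma_{k,p})$, so that $\opi(\mu)(1^{k+1})\leq p+\delta$. Append $\lceil m\delta/p\rceil$ symbols that are identically $0$. The expected number of all-ones windows does not grow, so the new average marginal lies in $\Gamma_{k,p}$. The rate drops by at most $\delta/p+1/m$, and $m$ can be made arbitrarily large by first repeating $\mu$. Thus $\ihind(\B_\delta(\Gamma_{k,p}))\leq\hind(\Gamma_{k,p})+\delta/p$, and Theorem \ref{th:main} gives, for every $d$,
\[
0\leq\tcap(\Gamma_{k,p}^{\otimes d})-\hind(\Gamma_{k,p})\leq\frac1p\sqrt{\frac{k+1}{d}}.
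\]
\end{example}

We do not claim that the order $d^{-1/2}$ is optimal. Rates of convergence for particular systems defined by forbidden patterns may be found in \cite{LMP13}.

\end{document}
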